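\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theomain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\UU{\mathcal{U}}
\def\mdim{\text{\rm mdim}}
\def\diam{\text{\rm diam}}
\def\dist{\text{\rm dist}}
\def\Id{\text{\rm Id}}

\title[Gardens of Eden and mean dimension]{Gardens of Eden and mean dimension of continuous cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

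\begin{abstract}
We prove Myhill's half of the Garden of Eden theorem for cellular automata (CA for short) whose states form a closed connected manifold: over an amenable group every \textit{pre-injective} CA is surjective, and this property characterizes amenability. The local rule is only assumed to be continuous. The method gives a sharp lower bound for the mean dimension of pre-injective CA. It also extends the Gromov--Weiss surjunctivity theorem for sofic groups from finite sets to closed manifolds. Finally we show that every topological system has the same mean dimension as its natural extension, which answers a question of Burguet and Shi.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Garden of Eden theorem is the first structural result in the theory of cellular automata. Its proof is a comparison of entropies, and it needs the set of states to be finite. When the states form a continuum, the usual substitute for entropy is the \textit{mean dimension} of Gromov \cite{G} and Lindenstrauss and Weiss \cite{LW}. Burguet and Shi \cite{BS} studied continuous cellular automata from this point of view, and computed the mean dimension for several special classes of local rules.

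Let $G$ be a countable group, $X$ a compact metric space, $I$ a non-empty finite subset of $G$ and $f:X^I\to X$ a continuous map. The \textit{cellular automaton} (CA for short) with \textit{set of states} $X$, \textit{domain} $I$ and \textit{local rule} $f$ is the map $F:X^G\circlearrowleft$ given by
$$F(x)_g=f\big((x_{ig})_{i\in I}\big).$$
For each finite set $W\subset G$ it induces a \textit{block map} $F_W:X^{IW}\to X^W$. One calls $F$ \textit{pre-injective} when two distinct configurations which agree outside a finite set always have distinct images.

For finite $X$ and $G=\Z^d$, Moore \cite{Moore} proved that surjective CA are pre-injective and Myhill \cite{Myhill} proved the converse. Both implications hold for amenable groups \cite{CMS}, and Myhill's implication characterizes amenability \cite{Bar}. Gromov \cite[8.J]{Gesav} asked for a version in which $X$ is an algebraic variety. Myhill's implication is known for linear CA \cite{CClin}, and for algebraic CA on irreducible complete varieties \cite{CCP} and on algebraic groups \cite{Phung}. It is also known for expansive actions with weak specification \cite{Li}. These results rely on an algebraic structure or on expansiveness. For a continuous rule on a closed manifold, the closest result we know is that \textit{injective} CA over residually finite groups are surjective \cite{CCcat}. It follows from Brouwer's invariance of domain applied to periodic configurations.

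In this paper we consider arbitrary continuous CA whose set of states is a closed manifold $M$. The classical proof of Myhill's implication has two steps: the image of a pre-injective CA is as large as the full shift, and a proper subshift is strictly smaller. The second step fails for mean dimension, because the full shift over a small closed ball of $M$ has the same mean dimension as $M^G$. Invariance of domain does not apply either. Pre-injectivity only provides embeddings of powers of $M$ with relatively small codimension, and the torus $\T^N$ embeds in $\R^{N+1}$. We show instead, with the Borsuk--Ulam theorem, that each place where a block map fails to be open costs one unit of codimension (Lemma \ref{BU}). By homogeneity there is either no such place or a positive density of them. This leads to our main result (Theorem \ref{myhill}, Corollary \ref{robust} and Proposition \ref{nonam}).

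\begin{theomain}\label{A}
Let $G$ be an amenable group and let $M$ be a closed connected topological manifold. Then every pre-injective CA $F:M^G\circlearrowleft$ is surjective. Moreover its block maps are open, and every continuous map uniformly close to $F$ is surjective.

Conversely, over every non-amenable group there is a pre-injective non-surjective CA whose set of states is a sphere.
\end{theomain}

To our knowledge the first assertion is new even when $G=\Z$ and $M$ is the circle. It fails for an interval, for the disjoint union of two circles, and for rules with infinite domain. Moore's implication fails already on the circle (Subsection \ref{examples}).

We then turn to the mean dimension of $F$. For $G=\Z$, Burguet and Shi proved a general upper bound, which is attained by strongly permutative CA \cite[Proposition 4.1, Theorem 5.3]{BS}. Their examples show that a surjective CA may lose almost all the dimension of its set of states. We show that a pre-injective CA on a closed manifold cannot (Theorem \ref{lower}).

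\begin{theomain}\label{B}
Let $M$ be a closed connected manifold of dimension $n\geq 1$. Let $F:M^{\Z^d}\circlearrowleft$ be a pre-injective CA with domain $I$, and let $\mathbb I$ be the convex hull of $I$. For $d=1$ we have
$$n\cdot\dist(0,\mathbb I)\leq \mdim(M^{\Z},F)\leq n\cdot \diam(I\cup\{0\}).$$
For $d>1$ the mean dimension of $F$ is infinite as soon as $0\notin\mathbb I$.
\end{theomain}

The upper bound is the one from \cite{BS}. The lower bound is attained by the powers of the shift.

Gromov \cite{Gesav} and Weiss \cite{Weiss} proved that injective CA with finitely many states over a sofic group are surjective. Gottschalk's conjecture, that this holds for all groups, was recently disproved by a CA which has a left inverse but no right inverse \cite{OAI}. We extend the Gromov--Weiss theorem to manifolds of any dimension, and we show that such one-sided inverses do not exist on connected manifolds (Section \ref{sec:inj}). Here the domain need not be finite.

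\begin{theomain}\label{C}
Let $M$ be a closed manifold and let $F:M^G\circlearrowleft$ be a continuous equivariant map. Then $F$ is a homeomorphism in each of the following cases:
\begin{enumerate}
\item $G$ is sofic and $F$ is injective;
\item $G$ is arbitrary, $M$ is connected and $F$ has a continuous equivariant left inverse.
\end{enumerate}
\end{theomain}

Finally, a non-invertible CA may be replaced by its natural extension. Burguet and Shi asked whether this preserves the mean dimension \cite[Question 3.6]{BS}. They proved it for unit CA, and Liang and Shi \cite{LS} proved it for algebraic systems. We give a short argument which is independent of the rest of the paper and applies to all systems (Section \ref{sec:nat}).

\begin{theomain}\label{D}
Every topological system, and in particular every CA, has the same mean dimension as its natural extension.
\end{theomain}

This contradicts the example in \cite[Proposition 3.7]{BS}. We locate the error in Remark \ref{error}.

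\section{Background on groups and mean dimension}

Groups are countable. Manifolds are topological and metrizable, and all their components have the same dimension. A manifold is \textit{closed} when it is compact without boundary. We write $\rho$ for a compatible metric on a manifold, $\|\cdot\|$ for the sup norm, and $C^N$ for the cube $[-1,1]^N$.

The group $G$ acts on $X^G$ by $(gx)_h=x_{hg}$, and $x_W$ denotes the restriction of $x$ to $W\subset G$. The continuous equivariant maps are those of the form $F(x)_g=f(gx)$ with $f:X^G\to X$ continuous. By compactness, a continuous map $F:X^G\circlearrowleft$ is onto if and only if $x\mapsto F(x)_W$ is onto for every finite $W$.

The group $G$ is \textit{amenable} if for every finite $K\subset G$ and every $\epsilon>0$ there is a non-empty finite $\Lambda\subset G$ with $|K\Lambda|\leq(1+\epsilon)|\Lambda|$. It is \textit{sofic} if for every finite $E\subset G$ and every $\theta>0$ there are a non-empty finite set $V$, permutations $(\sigma_g)_{g\in G}$ of $V$, and $V_0\subset V$ with $|V_0|\geq(1-\theta)|V|$, such that for all $v\in V_0$:
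\begin{itemize}
\item $\sigma_{1}v=v$ and $\sigma_g\sigma_hv=\sigma_{gh}v$ for $g,h\in E$;
\item the map $g\mapsto\sigma_gv$ is injective on $E$.
\end{itemize}

The \textit{order} of a finite family of sets is the largest number of members with a common point, minus one. For a finite open cover $\alpha$ of a compact metric space, $D(\alpha)$ is the least order of a finite open cover refining $\alpha$. We have $D(\alpha\vee\beta)\leq D(\alpha)+D(\beta)$, and $D(\psi^{-1}\alpha)\leq D(\alpha)$ for every continuous map $\psi$ (see \cite{Coo}). A \textit{topological system} $(X,T)$ is a continuous self-map of a compact metric space. With $\alpha_N=\bigvee_{i=0}^{N-1}T^{-i}\alpha$, its mean dimension is
$$\mdim(X,T)=\sup_\alpha\mdim(X,T,\alpha),\qquad\text{where}\quad\mdim(X,T,\alpha)=\lim_{N\to\infty}\frac{D(\alpha_N)}{N}.$$

\section{Thin maps}

This section involves no dynamics. Let $\phi:P\to Q$ be a continuous map between closed connected manifolds. We say that $\phi$ is \textit{thin} if for every $\delta>0$ there are an integer $k\geq1$, closed connected manifolds $Y$ and $Z$, and a continuous map $h:P^k\times Y\to Z$ such that
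\begin{equation}\label{emb}
P^k\times Y\to Q^k\times Z,\qquad (x,y)\mapsto\big(\phi(x_1),\dots,\phi(x_k),h(x,y)\big)
\end{equation}
is injective and
\begin{equation}\label{codim}
\dim(Q^k\times Z)-\dim(P^k\times Y)\leq\delta k .
\end{equation}

\begin{lem}\label{comp}
Identity maps are thin. Products and compositions of thin maps are thin.
\end{lem}

\begin{proof}
For the identity let $Y$ and $Z$ be points. By taking powers of \eqref{emb} we may replace $k$ by any multiple. So two thin maps $\phi_1,\phi_2$ admit data $(Y_i,Z_i,h_i)$ for $\delta/2$ with the same $k$. For $\phi_1\times\phi_2$ use $h_1\times h_2$. For $\phi_2\circ\phi_1$ use
$$h(x,y_1,y_2)=\big(h_1(x,y_1),\,h_2(\phi_1(x_1),\dots,\phi_1(x_k),y_2)\big).$$
In both cases \eqref{emb} is injective and the left-hand sides of \eqref{codim} add up.
\end{proof}

\subsection{Thin maps are open}

The next lemma is a version with several parameters of the classical proof of invariance of domain by Borsuk's antipodal theorem. The principle that obstructions to embedding add up under joins and products goes back to van Kampen and Flores (see \cite{BKK}). It was used in mean dimension theory by Lindenstrauss and Tsukamoto \cite{LT}.

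\begin{lem}\label{BU}
Let $\Phi:C^N\to\R^m$ be continuous. Let $A_1,\dots,A_k$ be disjoint subsets of $\{1,\dots,N\}$, let $B_1,\dots,B_k$ be disjoint subsets of $\{1,\dots,m\}$, and let $\omega_s\in\R^{B_s}$ for $1\leq s\leq k$. Assume that for all $a,b\in C^N$:
\begin{itemize}
\item[(i)] if $\|a-b\|=1$, then $\|\Phi(a)-\Phi(b)\|>\max_s\|\omega_s\|$;
\item[(ii)] if $b_{A_s}=0$, then $(\Phi(a)-\Phi(b))_{B_s}\neq\omega_s$.
\end{itemize}
Then $m\geq N+k$.
\end{lem}

\begin{proof}
For $(a,t)\in C^N\times C^k$ define $\pi(a,t)\in C^N$ by
$$\pi(a,t)_i=\frac{1+t_s}{2}\,a_i\quad\text{for }i\in A_s,\qquad \pi(a,t)_i=\frac{a_i}{2}\quad\text{for }i\notin\bigcup_sA_s .$$
Then $\pi(a,t)-\pi(-a,-t)=a$. Extend each $\omega_s$ by zero to a vector of $\R^m$ and put
$$\Psi(a,t)=\Phi(\pi(a,t))-\Phi(\pi(-a,-t))-\sum_st_s\omega_s .$$
The map $\Psi$ is continuous and odd. If $\|a\|=1$, then $\Psi(a,t)\neq0$ by (i), since the $B_s$ are disjoint. If $t_s=1$, then $\pi(-a,-t)$ vanishes on $A_s$, so $\Psi(a,t)_{B_s}\neq0$ by (ii). The case $t_s=-1$ follows by oddness. Thus $\Psi$ has no zero on $\partial C^{N+k}$, and the Borsuk--Ulam theorem gives $m\geq N+k$.
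\end{proof}

\begin{prop}\label{open}
A thin map is open and surjective.
\end{prop}

\begin{proof}
Suppose that $\phi:P\to Q$ is thin and not open. Then some point $x_0$ has a neighbourhood $U$ such that $\phi(x_0)$ is not interior to $\phi(U)$. Take $(k,Y,Z,h)$ for $\delta=1/2$ and fix $y_0\in Y$. Choose charts of $Q$ at $\phi(x_0)$ and of $Z$ at $h(x_0,\dots,x_0,y_0)$. Then choose small coordinate cubes centred at $x_0$ and $y_0$, the first one inside $U$. In these coordinates \eqref{emb} becomes an injective continuous map $\Phi:C^N\to\R^m$ with $m-N\leq k/2$.

Let $A_s$ and $B_s$ index the coordinates of the $s$-th copies of $P$ and $Q$. Then $\Phi(a)_{B_s}=\bar\phi(a_{A_s})$, where $\bar\phi$ is $\phi$ read in the charts. There are arbitrarily small vectors $\omega$ such that $\bar\phi(0)+\omega$ is not a value of $\bar\phi$. For such a vector, (ii) holds with $\omega_s=\omega$ for all $s$. By injectivity and compactness, (i) holds when $\omega$ is small enough. Lemma \ref{BU} gives $m-N\geq k$, a contradiction.

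Hence $\phi$ is open. Its image is open and closed in $Q$, so $\phi$ is onto.
\end{proof}

The surjectivity of pre-injective CA only needs Proposition \ref{open}. The rest of this section is used for perturbations and for Theorem \ref{B}.

\subsection{A cohomology class for the diagonal of the fibres}

Until the end of this section, homology and cohomology are singular with coefficients in $\F_2$. For a pair with an involution, $H^*_{\Z/2}$ denotes Borel equivariant cohomology. We say that a class is \textit{non-zero at} a fixed point when its restriction to that point is non-zero. The ring $H^*_{\Z/2}(\mathrm{pt})$ is a polynomial ring, so this property is stable under cup products.

We give cubes the antipodal involution. By the Thom isomorphism, the forgetful map $H^p_{\Z/2}(C^p,\partial C^p)\to H^p(C^p,\partial C^p)=\F_2$ is bijective. The generator is non-zero at $0$, where it restricts to the Euler class of $p$ copies of the tautological line bundle.

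Let $P$ be a closed connected manifold of dimension $p$. We give $P^2$ the involution which swaps the factors, and we write $\Delta$ for the diagonal. The group $H^j(P^2,P^2\setminus\Delta)$ vanishes for $j<p$, and has a single non-zero element $\tau_P$ for $j=p$ \cite[Section 6.2]{Spa}. By the spectral sequence of the Borel construction, $\tau_P$ has a unique equivariant lift, which we denote by the same letter. If $\chi:C^p\to P$ is a coordinate cube centred at $x_0$, we call the equivariant map $a\mapsto(\chi(a),\chi(-a))$ a \textit{normal disc} at $x_0$. It pulls $\tau_P$ back to the generator of $H^p(C^p,\partial C^p)$. Hence $\tau_P$ is non-zero at every point of $\Delta$.

The following lemma is a form of the additivity of the cohomological $\Z/2$-index (compare \cite{FH}).

\begin{lem}\label{index}
Let $(A,B)$ be a pair with an involution and let $a_0\in A$ be a fixed point. Let $\ell,b\geq0$ and $k\geq1$. Assume that some equivariant class of $(A,B)^k\times(C^b,\partial C^b)$ of degree $c<(\ell+1)k+b$ is non-zero at $\mathbf a=(a_0,\dots,a_0,0)$. Then some class in $H^\ell_{\Z/2}(A,B)$ is non-zero at $a_0$.
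\end{lem}

\begin{proof}
Let $\nu$ be the sum of the two group elements in $\F_2[\Z/2]$. Let $\mathcal W$ be the free resolution of $\F_2$ with generators $e_j$ and $\partial e_j=\nu e_{j-1}$. The equivariant cohomology of a pair is dual to the homology of $\mathcal W\otimes_{\Z/2}S_*$, where $S_*$ is its singular complex.

If the conclusion fails, the cycle $e_\ell\otimes a_0$ is the boundary of some chain $\sum_{i=0}^{\ell+1}e_{\ell+1-i}\otimes c_i$ with $c_i\in S_i(A,B)$. This means
$$\partial c_1=a_0+\nu c_0,\qquad\partial c_{i+1}=\nu c_i\quad(1\leq i\leq\ell).$$
Let $\mathcal D$ be the complex with one invariant generator $o$ in degree $0$ and one free generator $o_i$ in each degree $1\leq i\leq\ell+1$, with $\partial o_1=o$ and $\partial o_{i+1}=\nu o_i$. Its homology is concentrated in degree $\ell+1$. The assignment $o\mapsto a_0+\nu c_0$, $o_i\mapsto c_i$ is an equivariant chain map $\mathcal D\to S_*(A,B)$. Together with the cross product it gives an equivariant chain map
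$$\mathcal E:=\mathcal D^{\otimes k}\otimes S_*(C^b,\partial C^b)\longrightarrow S_*\big((A,B)^k\times(C^b,\partial C^b)\big).$$
We have $(\nu x)\otimes y=\nu(x\otimes y)$ for invariant $y$. So this map sends $\mathbf o=o^{\otimes k}\otimes[0]$ to $\mathbf a+\nu c'$ for some $0$-chain $c'$.

The complex $\mathcal E$ has no homology in degrees less than $(\ell+1)k+b$, hence neither has $\mathcal W\otimes_{\Z/2}\mathcal E$. Therefore the cycle $e_c\otimes\mathbf o$ is a boundary. Since $e_c\otimes\nu c'=\partial(e_{c+1}\otimes c')$, the cycle $e_c\otimes\mathbf a$ is a boundary too. This contradicts the assumption.
\end{proof}

Let $\phi:P\to Q$ be thin, with $p=\dim P$ and $q=\dim Q$. We put
$$R=\{(x,x')\in P^2:\ \phi(x)=\phi(x')\},\qquad P^2_\epsilon=\{(x,x')\in P^2:\ \rho(x,x')>\epsilon\}.$$
The class $(\phi\times\phi)^*\tau_Q$ lies in $H^q(P^2,P^2\setminus R)$. Let $U$ be an open neighbourhood of $R$ and let $u\in H^{*}(U,U\cap P^2_\epsilon)$. By excision, the product $u\smile(\phi\times\phi)^*\tau_Q$ is a class of the pair $(P^2,P^2_\epsilon\cup(P^2\setminus R))$, and we may restrict it to $(P^2,P^2_\epsilon)$.

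\begin{prop}\label{diag}
For every $\epsilon>0$ there are an open neighbourhood $U$ of $R$ and a class $u\in H^{p-q}(U,U\cap P^2_\epsilon)$ such that
\begin{equation}\label{factor}
\tau_P=u\smile(\phi\times\phi)^*\tau_Q\quad\text{in }H^p(P^2,P^2_\epsilon).
\end{equation}
\end{prop}

\begin{proof}
Fix a normal disc at a point $x_0\in P$. We may decrease $\epsilon$ so that the boundary of this disc lies in $P^2_\epsilon$. As $P$ is a compact ANR, there is $0<\epsilon'<\epsilon/2$ such that the inclusion of $\{\rho<2\epsilon'\}$ in $\{\rho<\epsilon\}$ is homotopic to a map into $\Delta$. The restriction
\begin{equation}\label{rankone}
H^p(P^2,P^2_{\epsilon'})\to H^p(P^2,P^2_{\epsilon})
\end{equation}
factors through $H^p_c(\{\rho<2\epsilon'\})\to H^p_c(\{\rho<\epsilon\})$. By Poincar\'e duality the latter map factors through $H_p(\Delta)=\F_2$. So \eqref{rankone} has rank at most one.

Take $(k,Y,Z,h)$ for $\delta=1/2$. Put $\ell=p-q$, $b=\dim Y$ and $c=\dim Z$. Then $c\leq(\ell+\frac12)k+b$. Each map $h(x,\cdot)$ embeds $Y$ in $Z$, so $b\leq c$ and therefore $\ell\geq0$. Let $\chi:C^b\to Y$ be a coordinate cube, and consider the equivariant map
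$$\Theta:(P^2)^k\times C^b\to Z^2,\qquad\big((x_s,x'_s)_s,a\big)\mapsto\big(h(x,\chi(a)),\,h(x',\chi(-a))\big).$$
Since \eqref{emb} is injective, a point of $R^k\times C^b$ is sent to the diagonal only if $x=x'$ and $a=0$. By compactness, $R$ has an invariant open neighbourhood $U$ such that $\Theta$ restricts to a map of pairs
$$(U,U\cap P^2_{\epsilon'})^k\times(C^b,\partial C^b)\to(Z^2,Z^2\setminus\Delta).$$
We apply Lemma \ref{index} to $\Theta^*\tau_Z$ and $a_0=(x_0,x_0)$. It gives a class $u\in H^\ell_{\Z/2}(U,U\cap P^2_{\epsilon'})$ which is non-zero at $a_0$.

The equivariant class $u\smile(\phi\times\phi)^*\tau_Q$ of $(P^2,P^2_{\epsilon'})$ is non-zero at $a_0$. So its pull-back by the normal disc is the generator of $H^p_{\Z/2}(C^p,\partial C^p)$. Now forget the involution. Both $u\smile(\phi\times\phi)^*\tau_Q$ and $\tau_P$ have non-zero images under \eqref{rankone}, because these images are non-zero on the normal disc. As the rank is at most one, the two images coincide.
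\end{proof}

\subsection{Stable values}

It is a familiar idea that a class for the diagonal of the fibres yields Poincar\'e duality in families (see for instance \cite{Zav}). We use the approximate class $u$ in the same spirit, to show that $\phi$ covers every chart of $Q$ in an essential way.

\begin{prop}\label{stable}
Let $\phi:P\to Q$ be thin, with $q=\dim Q\geq1$. Identify an open subset of $Q$ with $\R^q$ by any homeomorphism, and put $V_r=\phi^{-1}((-r,r)^q)$. Then every continuous map $\phi':V_2\to\R^q$ with $\|\phi'-\phi\|\leq1$ has a zero.
\end{prop}

\begin{proof}
Let $\kappa$ be the generator of $H^q(Q,Q\setminus\{0\})$, and let $\kappa_r$ be the image of $\phi^*\kappa$ in $H^q_c(V_r)$. The linear homotopy from $\phi$ to $\phi'$ is a homotopy of maps of pairs
$$\big(V_2,\,V_2\setminus\phi^{-1}(C^q)\big)\to(\R^q,\R^q\setminus\{0\}).$$
If $\phi'$ has no zero, it follows that $\kappa_2=0$. So it is enough to prove that $\kappa_r\neq0$ for all $r>0$.

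\medskip
1. \textit{Small $r$.} By Proposition \ref{open} there is $x_0$ with $\phi(x_0)=0$. Take $(U,u)$ as in Proposition \ref{diag}, for any $\epsilon$. For small $r$ we have $\{x_0\}\times V_r\subset U$, so $u$ defines a class $u_0\in H^{p-q}(V_r)$. Restricting \eqref{factor} to $\{x_0\}\times P$, we see that $u_0\smile\kappa_r\in H^p_c(V_r)$ is sent to the generator of $H^p(P)$. Hence $\kappa_r\neq0$.

\medskip
2. \textit{All $r$.} Suppose that $\kappa_r$ vanishes for some $r$, and let $r_0>0$ be the infimum of such $r$. Put $\ell=p-q$ and let $z\in H_\ell(V_{r_0/3})$ be Poincar\'e dual to $\kappa_{r_0/3}$. The image of $z$ in $H_\ell(V_r)$ is non-zero for $r_0/3\leq r<r_0$, and is zero for $r>r_0$. Choose $\epsilon>0$ less than the distance between $V_{r_0/3}$ and $P\setminus V_{r_0/2}$. Take $(U,u)$ as in Proposition \ref{diag} for this $\epsilon$.

Let $0<\eta<r_0/4$. A radial contraction of $\R^q$, cut off outside a fixed compact set, gives a homotopy $(\theta_t:Q\circlearrowleft)_{t\in[0,1]}$ with $\theta_0=\Id$ and
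$$\theta_1\big((-r_0-\eta,r_0+\eta)^q\big)\subset J:=[-r_0+2\eta,r_0-2\eta]^q .$$
It converges uniformly to the identity as $\eta\to0$. We fix $\eta$ so small that the compact set
$$R'=\{(x,x'):\ \theta_t\phi(x)=\phi(x')\text{ for some }t\}$$
lies in $U$. The class $(\theta_t\phi\times\phi)^*\tau_Q\in H^q(P^2,P^2\setminus R')$ does not depend on $t$. So we may replace $\phi\times\phi$ by $\theta_1\phi\times\phi$ in \eqref{factor}. Hence $\tau_P\in H^p(P^2,P^2_\epsilon)$ is the restriction of a class of the pair
$$\big(P^2,\ P^2_\epsilon\cup\{(x,x'):\theta_1\phi(x)\neq\phi(x')\}\big).$$

The set $O=P\setminus\phi^{-1}(J)$ is an open neighbourhood of the compact set $A=P\setminus V_{r_0-\eta}$. We have $V_{r_0/3}\times O\subset P^2_\epsilon$, and $\theta_1\phi(x)\neq\phi(x')$ on $V_{r_0+\eta}\times O$. Therefore $\tau_P$ restricts to zero on the pair $(V_{r_0+\eta},V_{r_0/3})\times O$. Now the slant product with $\tau_P$ is an isomorphism from $H_{\ell+1}(P,P\setminus A)$ onto the direct limit of the groups $H^{p-\ell-1}(O')$ over the neighbourhoods $O'$ of $A$ \cite[Theorem 6.2.17]{Spa}. By naturality of the slant product, the map
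$$H_{\ell+1}(V_{r_0+\eta},V_{r_0/3})\to H_{\ell+1}(P,V_{r_0-\eta})$$
is zero. As $z$ vanishes in $V_{r_0+\eta}$, it is the boundary of an element of the first group. So $z$ vanishes in $H_\ell(V_{r_0-\eta})$, which is a contradiction.
\end{proof}

\section{Pre-injective CA}

\subsection{Amenable groups}

\begin{thm}\label{myhill}
Let $G$ be amenable, let $M$ be a closed connected manifold and let $F:M^G\circlearrowleft$ be a pre-injective CA. Then all block maps of $F$ are thin. In particular they are open and $F$ is surjective.
\end{thm}

\begin{proof}
We may assume $n=\dim M\geq1$. Let $W$ be finite and non-empty, put $L=IW$, and let $\delta>0$. Choose a non-empty finite set $\Lambda$ with
$$|I^{-1}L\Lambda|\leq\Big(1+\frac{\delta}{n|L|^2}\Big)|\Lambda|.$$
Put $\Omega=L\Lambda$ and $\Omega'=I^{-1}\Omega$. Let $S$ be a maximal subset of $\Lambda$ such that the sets $Ls$, $s\in S$, are pairwise disjoint. By maximality $\Lambda\subset L^{-1}LS$, so $k:=|S|\geq|\Lambda|/|L|^2$. The sets $Ws$, $s\in S$, are pairwise disjoint subsets of $\Omega'$.

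Fix the coordinates outside $\Omega$ arbitrarily. Then $x\mapsto F(x)_{\Omega'}$ defines a continuous map $M^\Omega\to M^{\Omega'}$. The coordinates of $F(x)$ outside $\Omega'$ do not depend on $x_\Omega$, so this map is injective by pre-injectivity. We have $F(x)_{Ws}=F_W(x_{Ls})$, after identifying $Ls$ with $L$ and $Ws$ with $W$. So the map has the form \eqref{emb} with $\phi=F_W$, $Y=M^{\Omega\setminus LS}$ and $Z=M^{\Omega'\setminus WS}$. Finally
$$n(|\Omega'|-|\Omega|)\leq n(|\Omega'|-|\Lambda|)\leq\frac{\delta|\Lambda|}{|L|^2}\leq\delta k .$$
Thus $F_W$ is thin. The last assertion follows from Proposition \ref{open}.
\end{proof}

\begin{cor}\label{robust}
There is $\epsilon>0$, depending only on $(M,\rho)$, with the following property. If $F$ is as in Theorem \ref{myhill}, then every continuous map $F':M^G\circlearrowleft$ with $\rho(F'(x)_g,F(x)_g)<\epsilon$ for all $x$ and $g$ is surjective.
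\end{cor}

\begin{proof}
We may assume $n\geq1$. By translating the charts of a finite atlas, we get for each $y\in M$ a chart onto $\R^n$ centred at $y$, and a constant $\epsilon>0$ independent of $y$, such that the following holds: a point of $M$ which is $\epsilon$-close to a point $a\in[-2,2]^n$ lies in the chart, at sup distance at most $1$ from $a$.

Let $y\in M^W$. Apply Proposition \ref{stable} to $F_W$, to the product of the charts centred at the points $y_w$, and to the map $x\mapsto F'(x)_W$ with the coordinates outside $IW$ fixed. We get $F'(x)_W=y$ for some $x$.
\end{proof}

\subsection{Non-amenable groups}

The linear map below is a real version of Bartholdi's construction \cite{Bar}. We replace his combinatorial lemma by the random isolation trick of Valiant and Vazirani \cite{VV}.

\begin{prop}\label{nonam}
If $G$ is not amenable, there is a pre-injective non-surjective CA on $(\mathbb S^b)^G$ for some $b\geq1$.
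\end{prop}

\begin{proof}
There are a finite set $K$ and $\epsilon>0$ with $|K\Omega|\geq(1+\epsilon)|\Omega|$ for all finite $\Omega$. Put $I=(K^{-1})^m$ and $\ell=m\lceil\log_2|K|\rceil$. Then $|I|\leq2^\ell$, and for large $m$ we have $|I^{-1}\Omega|>6(\ell+1)|\Omega|$ for all non-empty finite $\Omega$.

Draw $t$ uniformly in $\{0,\dots,\ell\}$, then form $J\subset I$ by keeping each element independently with probability $2^{-t}$. Let $T\subset I$ be non-empty. For the value of $t$ with $2^{t-1}<|T|\leq2^t$, the event $|J\cap T|=1$ has conditional probability $|T|2^{-t}(1-2^{-t})^{|T|-1}\geq1/6$. All probabilities are rational. So there is a list $J_1,\dots,J_b$ of subsets of $I$ such that every non-empty $T\subset I$ satisfies $|J_j\cap T|=1$ for at least $b/(6(\ell+1))$ indices $j$.

Choose linear forms $\lambda_{i,j}$ on $\R^{b+1}$, for $i\in I$ and $1\leq j\leq b$, any $b+1$ of which are independent. Define $H:(\R^{b+1})^G\to(\R^b)^G$ by
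$$H(x)_{g,j}=\sum_{i\in J_j}\lambda_{i,j}(x_{ig}).$$
Let $x$ have non-empty finite support $\Omega$. For $g\in I^{-1}\Omega$ the set $\{i\in I:ig\in\Omega\}$ is non-empty. Hence more than $b|\Omega|$ pairs $(g,j)$ satisfy $|J_jg\cap\Omega|=1$. So for some $h\in\Omega$ there are $b+1$ pairs with $J_jg\cap\Omega=\{h\}$. For these pairs $H(x)_{g,j}=\lambda_{hg^{-1},j}(x_h)$, and the $b+1$ forms which appear are independent. As $x_h\neq0$, we get $H(x)\neq0$. Thus $H$ is pre-injective.

Now restrict $H$ to $(\mathbb S^b)^G$, and compose it at each site with the inverse stereographic projection $\R^b\to\mathbb S^b$. The resulting CA is pre-injective and never produces the north pole.
\end{proof}

This completes the proof of Theorem \ref{A}.

\subsection{Examples}\label{examples}

Let $G=\Z$ and $\T=\R/\Z$. The rule $x_0\mapsto x_0/2$ on $[0,1]$ shows that $M$ may not have a boundary. The rule $x_0\mapsto2x_0$ on $\T$ gives a surjective CA which is not pre-injective. The next two examples concern the remaining assumptions.

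\begin{ex}
Myhill's implication holds for finite sets and for closed connected manifolds, but it fails for $M=\T\times\{0,1\}$. Let $\theta$ be irrational and put
$$F(x,a)_k=(x_{k+1}-2x_k+a_k\theta,\ 0).$$
This CA is not surjective. Suppose that $F(x,a)=F(x',a')$, where $u=x-x'$ and $b=a-a'$ are supported in $[1,m]$. Then $u_{k+1}=2u_k-b_k\theta$ for all $k$, so $0=u_{m+1}=-\theta\sum_k2^{m-k}b_k$ in $\T$. Hence $\sum_k2^{m-k}b_k=0$. As $b_k\in\{-1,0,1\}$, this forces $b=0$, and then $u=0$. So $F$ is pre-injective.
\end{ex}

\begin{ex}
The domain has to be finite. The continuous equivariant map $F:\T^\Z\circlearrowleft$ given by
$$F(x)_k=\frac1{10}\Big(\cos2\pi x_k+\sum_{j\geq0}\frac{\sin2\pi x_{k+j}}{j!}\Big)$$
takes its values in $(-2/5,2/5)^\Z$. Suppose that $F(x)=F(x')$ and that $x,x'$ agree outside a finite set. The Laurent polynomials $A(z)=\sum_k(\cos2\pi x_k-\cos2\pi x_k')z^{-k}$ and $B(z)=\sum_k(\sin2\pi x_k-\sin2\pi x_k')z^{-k}$ satisfy $A+e^zB=0$. So both vanish and $x=x'$.
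\end{ex}

\section{Mean dimension of pre-injective CA}

Let $M$ be a closed connected manifold of dimension $n\geq1$, and identify an open subset of $M$ with $\R^n$. Fix a finite open cover $\UU$ of $M$ such that every member meeting $[-2,2]^n$ lies in $\R^n$ and has diameter at most $1/2$ for the sup norm. For a finite set $J$ we write $\UU^J$ for the product cover of $M^J$. As in \cite{G,Tsu}, we bound the order of covers from below by means of essential maps. The point of the next lemma is that $\UU$ depends neither on $\phi$ nor on $J$.

\begin{lem}\label{width}
If $\phi:P\to M^J$ is thin, then $D(\phi^{-1}\UU^J)\geq n|J|$.
\end{lem}

\begin{proof}
Put $q=n|J|$ and $E=\phi^{-1}([-2,2]^q)$. Suppose that $\phi^{-1}\UU^J$ has a finite open refinement of order less than $q$. Let $(O_i)$ be its members which meet $E$. Choose points $x_i\in O_i\cap E$ and a partition of unity $(\lambda_i)$ on $E$ subordinate to $(O_i)$. The map $\sum_i\lambda_i\phi(x_i):E\to\R^q$ is within $1/2$ of $\phi$. Its image lies in finitely many affine subspaces of dimension less than $q$, so a small translate of it has no zero. This contradicts Proposition \ref{stable}.
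\end{proof}

\begin{thm}\label{lower}
Let $G$ be amenable and let $F:M^G\circlearrowleft$ be a pre-injective CA with domain $I$. Let $B\subset G$ be a finite set such that $B\cap I^tB=\emptyset$ for all $t\geq1$. Then
$$\mdim(M^G,F)\geq n|B|.$$
\end{thm}

\begin{proof}
Put $W_N=\bigcup_{0\leq t<N}I^tB$. The formula $x\mapsto(F^t(x)_B)_{0\leq t<N}$ defines a map $\psi_N:M^{W_N}\to(M^B)^N$. By assumption $W_{N+1}$ is the disjoint union of $B$ and $IW_N$, so
$$\psi_1=\Id_{M^B},\qquad\psi_{N+1}=\Id_{M^B}\times(\psi_N\circ F_{W_N}).$$
By Theorem \ref{myhill} and Lemma \ref{comp}, every $\psi_N$ is thin.

Let $\alpha$ be the pull-back of $\UU^B$ to $M^G$. Then $\bigvee_{t<N}F^{-t}\alpha$ is the pull-back of $\psi_N^{-1}((\UU^B)^N)$ under the projection $M^G\to M^{W_N}$. This projection has a continuous section. So Lemma \ref{width} gives $D(\bigvee_{t<N}F^{-t}\alpha)\geq n|B|N$ for all $N$.
\end{proof}

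\begin{proof}[Proof of Theorem \ref{B}]
For $d=1$ let $B$ be an interval of $\dist(0,\mathbb I)$ integers. The upper bound is \cite[Proposition 4.1]{BS}. For $d>1$ and $0\notin\mathbb I$, some linear form with integer coefficients is positive on $I$. Its kernel in $\Z^d$ is infinite, and Theorem \ref{lower} applies to every finite subset $B$ of this kernel.
\end{proof}

\begin{rem}
Pre-injectivity cannot be replaced by surjectivity. Let $f:M\circlearrowleft$ be a surjection which factors through a space-filling curve $[0,1]\to M$. The CA $F(x)_k=f(x_{k+1})$ is surjective, and its mean dimension is at most $1$ by \cite[Corollary 3.3, Proposition 6.1]{BS}, whatever the dimension of $M$.
\end{rem}

\section{Injective CA}\label{sec:inj}

In this section $M$ is a closed manifold of dimension $n$, and $F(x)_g=f(gx)$ with $f:M^G\to M$ continuous. We put $\rho_\infty(x,y)=\sup_g\rho(x_g,y_g)$.

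\subsection{Sofic groups}

We prove an invariance of domain theorem for the uniform metric $\rho_\infty$.

\begin{prop}\label{domain}
Assume that $G$ is sofic and $F$ is injective. Then there is $\eta>0$ such that for all $z,p\in M^G$ with $\rho_\infty(p,F(z))<\eta$, the configuration $p$ lies in $F(M^G)$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$.

\medskip
1. \textit{Choice of $\eta$.} Choose finitely many charts onto $\R^n$, a compact subset of each chart, and $r>0$, such that every closed ball $\bar B(m,r)$ lies in one of these compact sets. Let $\psi_m$ be the corresponding chart. The restrictions of the maps $\psi_m$ to $\bar B(m,r)$ have a common modulus of continuity, and so have their inverses.

Put $\chi_m(a)=\psi_m^{-1}(\psi_m(m)+\lambda a)$ for $a\in C^n$. By uniform continuity of $f$ we may fix $\lambda>0$ so small that
\begin{equation}\label{s0}
x'_g\in\chi_{x_g}(C^n)\text{ for all }g\quad\Longrightarrow\quad\rho(f(x),f(x'))\leq r .
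\end{equation}
There is $\epsilon>0$ such that $\rho(\chi_m(a),\chi_m(b))\geq\epsilon$ for all $m$ whenever $\|a-b\|=1$. By injectivity and compactness there are a finite set $K\subset G$ and $\delta>0$ such that
\begin{equation}\label{s1}
\rho(x_1,x'_1)\geq\epsilon\quad\Longrightarrow\quad\max_{g\in K}\rho(F(x)_g,F(x')_g)\geq3\delta .
\end{equation}
Here $1$ is the identity of $G$. Choose $\delta'\in(0,1)$ and then $\eta\in(0,r/2)$ such that for all $m\in M$ and $y,y'\in\bar B(m,r)$,
\begin{equation}\label{s2}
\begin{aligned}
\rho(y,y')\geq\delta&\ \Longrightarrow\ \|\psi_m(y)-\psi_m(y')\|\geq\delta',\\
\rho(y,m)<2\eta&\ \Longrightarrow\ \|\psi_m(y)-\psi_m(m)\|<\delta'.
\end{aligned}
\end{equation}

\medskip
2. \textit{A missing configuration.} Suppose that $\rho_\infty(p,F(z))<\eta$ and $p\notin F(M^G)$. By compactness there are a finite set $W\subset G$ and $\gamma>0$ such that
\begin{equation}\label{s3}
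\max_{w\in W}\rho(p_w,F(x)_w)\geq2\gamma\quad\text{for all }x\in M^G .
\end{equation}
Choose $\gamma'>0$ and then $0<\beta<\min(\delta,\gamma,\eta)$ such that for all $m\in M$ and $y,y'\in\bar B(m,r)$,
\begin{equation}\label{s4}
\begin{aligned}
\rho(y,y')\geq\gamma&\ \Longrightarrow\ \|\psi_m(y)-\psi_m(y')\|\geq\gamma',\\
\rho(y,m)<\beta&\ \Longrightarrow\ \|\psi_m(y)-\psi_m(m)\|<\gamma'.
\end{aligned}
\end{equation}
Let $I\ni1$ be a finite set such that $x_I=x'_I$ implies $\rho(f(x),f(x'))<\beta$. Put $L=IW$ and $E=I\cup K\cup L$. Fix $\theta>0$ with $n\theta<(1-\theta)/|L|^2$.

\medskip
3. \textit{A finite model.} Let $(V,\sigma,V_0)$ be given by soficity for $E$ and $\theta$. For $\xi\in M^V$ and $v\in V$ put
$$\xi^v=(\xi_{\sigma_gv})_{g\in G}\in M^G,\qquad\hat F(\xi)_v=f(\xi^v).$$
For $v\in V_0$ and $g\in E$, the configurations $\xi^{\sigma_gv}$ and $g\xi^v$ agree on $I$. Hence
\begin{equation}\label{s5}
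\rho\big(\hat F(\xi)_{\sigma_gv},F(\xi^v)_g\big)<\beta .
\end{equation}
Let $S$ be a maximal subset of $V_0$ such that the sets $\sigma_Ls=\{\sigma_ls:l\in L\}$, $s\in S$, are pairwise disjoint. Then $|S|\geq|V_0|/|L|^2$. Choose $\zeta\in M^V$ with $\zeta_{\sigma_ls}=z_l$ for $l\in L$ and $s\in S$, and put $m_v=\hat F(\zeta)_v$. For $w\in W$ and $s\in S$, the configurations $\zeta^{\sigma_ws}$ and $wz$ agree on $I$. Hence
\begin{equation}\label{s6}
\rho(m_{\sigma_ws},p_w)<\beta+\eta<2\eta .
\end{equation}

For $a\in(C^n)^V$ put $\xi(a)_v=\chi_{\zeta_v}(a_v)$. By \eqref{s0} the point $\hat F(\xi(a))_v$ lies in $\bar B(m_v,r)$. So we may define $\Phi_v(a)=\psi_{m_v}(\hat F(\xi(a))_v)$ and
$$\Phi:(C^n)^V\to(\R^n)^V\times(\R^n)^{V\setminus V_0},\qquad\Phi(a)=\big((\Phi_v(a))_{v\in V},\ a_{V\setminus V_0}\big).$$
For $s\in S$ let $A_s$ index the coordinates of the $a_v$ with $v\in\sigma_Ls$, and let $B_s$ index those of the $\Phi_v$ with $v\in\sigma_Ws$. Let $\omega_s$ be the vector whose component at $v=\sigma_ws$ is $\psi_{m_v}(p_w)-\psi_{m_v}(m_v)$. By \eqref{s6} and \eqref{s2} we have $\|\omega_s\|<\delta'$.

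\medskip
4. \textit{The assumptions of Lemma \ref{BU}.} Let $\|a-b\|=1$, and pick $v$ with $\|a_v-b_v\|=1$. If $v\notin V_0$, then $\|\Phi(a)-\Phi(b)\|\geq1>\delta'$. If $v\in V_0$, we apply \eqref{s1} to $\xi(a)^v$ and $\xi(b)^v$. By \eqref{s5}, the values of $\hat F(\xi(a))$ and $\hat F(\xi(b))$ at some site $\sigma_gv$ are at distance at least $\delta$. So $\|\Phi(a)-\Phi(b)\|\geq\delta'$ by \eqref{s2}. This proves (i).

Now let $a$ be arbitrary and $b_{A_s}=0$. By \eqref{s3} applied to $\xi(a)^s$, and by \eqref{s5}, there is $w\in W$ such that $\rho(p_w,\hat F(\xi(a))_v)\geq\gamma$ for $v=\sigma_ws$. On the other hand $\xi(b)^v$ and $\zeta^v$ agree on $I$, so $\rho(\hat F(\xi(b))_v,m_v)<\beta$. By \eqref{s4} we get
$$\|\Phi_v(a)-\psi_{m_v}(p_w)\|\geq\gamma'>\|\Phi_v(b)-\psi_{m_v}(m_v)\| .$$
Hence $\Phi_v(a)-\Phi_v(b)\neq\psi_{m_v}(p_w)-\psi_{m_v}(m_v)$. This proves (ii).

Lemma \ref{BU} now gives $n|V\setminus V_0|\geq|S|$. Therefore $n\theta\geq(1-\theta)/|L|^2$, contrary to the choice of $\theta$.
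\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (1)]
The components of $M^G$ are the products of components of $M$. Two points in one component of $M$ are joined by an $\eta/2$-chain of bounded length. So two points in one component of $M^G$ are joined by a finite chain with steps less than $\eta$ for $\rho_\infty$. By Proposition \ref{domain}, the set $F(M^G)$ is a union of components of $M^G$. This completes the proof when $M$ is connected.

In general $F$ is a homeomorphism onto this union, so it maps distinct components onto distinct components. The induced self-map of $\pi_0(M)^G$ is thus injective. It is also continuous and equivariant, hence surjective by the Gromov--Weiss theorem \cite{Gesav,Weiss}. So $F$ is surjective.
\end{proof}

\subsection{Arbitrary groups}

We use Kaplansky's theorem (see \cite{Mon}): for any group $G$, if two square matrices over $\Q[G]$ satisfy $AB=1$, then $BA=1$.

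\begin{proof}[Proof of Theorem \ref{C} (2)]
We may assume $n\geq1$. Let $H\circ F=\Id$, where $H(x)_g=h(gx)$ with $h$ continuous.

\medskip
1. \textit{$M$ is orientable.} Let $\mathcal A$ be the rational \v Cech cohomology algebra of $M^G$. It is the increasing union of the algebras $H^*(M;\Q)^{\otimes W}$ over finite $W\subset G$. As $M$ is connected, the space of indecomposables $\mathcal A^{>0}/(\mathcal A^{>0})^2$ is the direct sum of one copy of the indecomposables of $H^*(M;\Q)$ for each $g\in G$. So it is a free $\Q[G]$-module of finite rank.

We have $F^*H^*=\Id$. By Kaplansky's theorem $H^*$ is invertible on the indecomposables. By induction on the degree, $H^*$ maps $\mathcal A$ onto $\mathcal A$. It follows that $F^*$ is injective. If $x\mapsto F(x)_W$ missed a point of $M^W$, then $F^*$ would kill the top class of $M^W$. Hence $F$ is onto.

\medskip
2. \textit{The general case.} Let $M'\to M$ be the finite covering associated with the kernel of $\pi_1(M)\to H_1(M;\F_2)$. The manifold $M'$ is closed, connected and orientable. Let $\Pi:M'^G\to M^G$ be the product map. Uniformly close maps into $M$ are homotopic, so $f$ and $h$ are homotopic to maps which depend on finitely many coordinates. Hence $f\circ\Pi$ and $h\circ\Pi$ send every loop to zero in $H_1(M;\F_2)$. As $M'^G$ is connected and locally path connected, they lift to continuous maps $f',h':M'^G\to M'$.

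Let $F'$ and $H'$ be the associated equivariant maps, so that $\Pi\circ F'=F\circ\Pi$. The maps $h'\circ F'$ and $x\mapsto x_1$ lift the same map to $M$. We choose the lift $h'$ so that they agree at one point. Then they agree everywhere, that is $H'\circ F'=\Id$. By the first step $F'$ is onto, hence so is $F$.
\end{proof}

By \cite{OAI}, neither soficity in (1) nor connectedness in (2) can simply be dropped. We leave the following case open.

\begin{ques}
Let $M$ be a closed connected manifold and let $G$ be a non-sofic group. Is every injective CA on $M^G$ surjective?
\end{ques}

\section{Mean dimension of the natural extension}\label{sec:nat}

The \textit{natural extension} of a topological system $(X,T)$ is the space
$$\widetilde X=\{x\in X^\N:\ Tx_{i+1}=x_i\text{ for all }i\geq0\}$$
with the homeomorphism $\widetilde T(x)=(Tx_0,x_0,x_1,\dots)$. Let $\pi:X^\N\to X$ be the map $x\mapsto x_0$. For a finite open cover $\alpha$ of $X$, we write $\widetilde\alpha$ for the trace of $\pi^{-1}\alpha$ on $\widetilde X$.

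\begin{lem}\label{late}
For every finite open cover $\beta$ of $X$ there is $m\geq1$ with $D(T^{-m}\beta)\leq D(\widetilde\beta)$.
\end{lem}

\begin{proof}
Let $(U_j)$ be a finite open cover of $\widetilde X$ of order $D(\widetilde\beta)$, with $U_j\subset\pi^{-1}B_j$ and $B_j\in\beta$. Fix a metric on $X^\N$. Let $O_j$ be the set of points of $\pi^{-1}B_j$ all of whose nearest points in $\widetilde X$ lie in $U_j$. The sets $O_j$ are open in $X^\N$, they cover $\widetilde X$, and their order is at most $D(\widetilde\beta)$.

The compact sets $X_m=\{x\in X^\N:\ Tx_{i+1}=x_i\text{ for }i<m\}$ decrease to $\widetilde X$. So the $O_j$ cover $X_m$ for some $m\geq1$. The continuous map
$$\iota:X\to X_m,\qquad\iota(x)=(T^mx,\dots,Tx,x,x,\dots)$$
satisfies $\pi\circ\iota=T^m$. Hence $(\iota^{-1}O_j)$ is an open cover of $X$ which refines $T^{-m}\beta$ and has order at most $D(\widetilde\beta)$.
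\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\alpha$ be a finite open cover of $X$ and let $N\geq1$. Take $m$ as in Lemma \ref{late} for $\beta=\alpha_N$. For every $k$ we have
$$D(\alpha_{m+kN})\leq D(\alpha_m)+\sum_{j=0}^{k-1}D(T^{-jN}T^{-m}\alpha_N)\leq D(\alpha_m)+kD(\widetilde{\alpha_N}).$$
Letting $k\to\infty$ gives
$$\mdim(X,T,\alpha)\leq\frac{D(\widetilde{\alpha_N})}{N}\leq\frac{D(\alpha_N)}{N}.$$
Since $\widetilde{\alpha_N}=\bigvee_{i<N}\widetilde T^{-i}\widetilde\alpha$, letting $N\to\infty$ gives $\mdim(X,T,\alpha)=\mdim(\widetilde X,\widetilde T,\widetilde\alpha)$.

On $\widetilde X$ the coordinate $x_j=\pi(\widetilde T^{-j}x)$ determines $x_0,\dots,x_j$ continuously. So every open cover of $\widetilde X$ is refined by some $\widetilde T^j\widetilde\alpha$. As $\mdim(\widetilde X,\widetilde T,\widetilde T^j\widetilde\alpha)=\mdim(\widetilde X,\widetilde T,\widetilde\alpha)$, we conclude by taking the supremum over $\alpha$.
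\end{proof}

\begin{rem}\label{error}
In \cite[Proposition 3.7]{BS} a system $(X_C,T_C)$ of mean dimension at least $1$ is said to have a natural extension of mean dimension $0$. The proof identifies the Cantor set with the inverse limit of its approximations $C_j$ under multiplication by $3$. This inverse limit contains the arc $\{(3^{-j}t)_j:\ t\in[0,1]\}$, so it is not a Cantor set. In fact the first part of that proof shows that $X_C$ contains the one-sided shift on $[0,1]$. Its natural extension therefore contains the two-sided shift, which has mean dimension $1$. The results of \cite{BS} quoted above do not depend on this example.
\end{rem}

\end{document}
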